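\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calD}{\mathcal D}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ini}{in}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}
\newtheorem*{Def*}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{subsection}

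\title[Hypertranscendence of the Borchardt mean]{Hypertranscendence of the Borchardt mean and a problem of Matsumoto and Terasoma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{arithmetic-geometric mean, theta constants, periods, hypertranscendence, monomial valuations}
\subjclass[2020]{Primary 12H05; Secondary 14K25, 26E60, 32G20, 39B32}

\begin{document}

\begin{abstract}
Gauss and Borchardt expressed the arithmetic-geometric means of two and of four numbers by periods of curves of genus one and two. The duplication formula for theta constants defines such a mean of $2^g$ numbers for every $g$, and Matsumoto and Terasoma asked whether it can always be expressed by periods of a family of algebraic varieties. We show that the answer is negative for every $g\geq 3$. In fact, once its homogeneity is removed, the mean satisfies no algebraic partial differential equation. The proof studies the iteration along non-Archimedean valuations centered at its fixed point. It follows, moreover, that the mean cannot be built from differentially algebraic functions and arbitrary analytic functions of at most $2^g-2$ variables.
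\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $g\geq1$ and $G:=\mathbb F_2^g$. For a tuple $a=(a_v)_{v\in G}$ of positive real numbers, define a new tuple $T(a)$ by
$$T(a)_v:=\frac1{2^g}\sum_{v'\in G}\sqrt{a_{v'}\,a_{v+v'}}.$$
As $k\to\infty$, all entries of $T^k(a)$ tend to a common limit $\mu_g(a)$, called the \emph{Borchardt mean} of $a$. It is real analytic and homogeneous of degree one. For $g=1$ it is the classical arithmetic-geometric mean, which Gauss evaluated by an elliptic integral; see \cite{Cox84}. For $g=2$, Borchardt \cite{Bor76} evaluated it in 1876 by a determinant of periods of a curve of genus two; see also \cite[\S~5]{MT10}.

Both evaluations come from theta functions. Put
$$\vartheta_v(\tau):=\sum_{m\in\Z^g}(-1)^{m\cdot v}\exp(\pi i\,{}^tm\tau m).$$
For purely imaginary $\tau$ in the Siegel upper half space, the duplication formula says that $T$ sends $(\vartheta_v(\tau)^2)_v$ to $(\vartheta_v(2\tau)^2)_v$. Thus $\mu_g$ is understood on the cone over these tuples, which we call the \emph{theta locus}. On its hyperelliptic part, period formulas in every genus were obtained by Matsumoto and Terasoma \cite[Theorem~3.4]{MT10} and by Spandaw and van Straten \cite{SvS12}. The same mechanism underlies fast algorithms for theta constants \cite{Dup06,Kie22}.

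The theta locus has dimension $1+g(g+1)/2$, which is less than $2^g$ as soon as $g\geq3$. The known formulas then miss almost every $a$, although a larger family of varieties might still account for the remaining parameters. Matsumoto and Terasoma \cite[Problem~3.3]{MT10} asked whether $\mu_g(a)$, for arbitrary $a$, can be expressed by period integrals of a family of varieties parametrized by $a$. Earlier, Peetre \cite{Pee89} had been led by a study of asymptotics to conjecture that the algorithms of Gauss and Borchardt play a special role among their generalizations. We solve the problem of Matsumoto and Terasoma by determining the differential equations that $\mu_g$ satisfies.

\begin{Def*}
An analytic function $\varphi$ of $t=(t_1,\dots,t_d)$ on a connected open set is \emph{differentially algebraic} if $\varphi$ and all its partial derivatives generate a field of finite transcendence degree over $\C$. It is \emph{hypertranscendental} if $\varphi$ and all its partial derivatives are algebraically independent over $\C(t)$.
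\end{Def*}

Periods are differentially algebraic, and hence so are $\mu_1$ and $\mu_2$. In higher genus the opposite extreme occurs. To discard Euler's relation, we set $a_0=1$ and write $M_g(t):=\mu_g(1,t)$, a function of $2^g-1$ positive variables.

\begin{Theorem}[=Theorem~\ref{th:main}]\label{th:A}
For every $g\geq3$, the function $M_g$ is hypertranscendental.
\end{Theorem}

\begin{Rem*}
To our knowledge, it was not known for any $g\geq3$ whether $1/\mu_g$ is holonomic. The closest hypertranscendence theorems concern functional equations in one variable with a rational substitution; see Ritt \cite{Rit26}, Becker and Bergweiler \cite{BB95}, and Di Vizio, Fernandes and Mishna \cite{DFM23}. Here the substitution is algebraic and has at least seven variables. In several variables, hypertranscendence is much stronger than the failure of differential algebraicity, since it excludes even a single equation.
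\end{Rem*}

\begin{Theorem}[=Theorem~\ref{th:superposition} and Corollary~\ref{cr:periods}]\label{th:B}
Let $g\geq3$. On no non-empty open set is $\mu_g$ a finite superposition of differentially algebraic functions, in any number of variables, and of arbitrary analytic functions of at most $2^g-2$ variables. In particular, $\mu_g(a)$ is not an algebraic function of $a$ and of finitely many period integrals of families depending algebraically on $a$.
\end{Theorem}

\begin{Rem*}
Thus \cite[Problem~3.3]{MT10} has a negative answer in every case not treated by Gauss and Borchardt. The number $2^g-2$ is optimal, since $\mu_g$ is recovered from $M_g$ by homogeneity.
\end{Rem*}

We also obtain a statement about ordinary differential equations.

\begin{Theorem}[=Theorem~\ref{th:one}]\label{th:C}
Let $g\geq3$. For almost every $a$, each function of one variable obtained from $\mu_g(a)$ by varying a single entry of $a$ is hypertranscendental.
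\end{Theorem}

The proof of Theorem~\ref{th:A} takes place at the fixed point $(1,\dots,1)$, which is a totally degenerate cusp of the theta locus. A differential equation for $M_g$ linearizes to a space of differential operators that is stable under the iteration. We test this space against monomial valuations, whose weights range over a cube. In the interior of the cube, the iteration reduces to squaring each coordinate. On certain walls it reduces to a Chebyshev map, and each such wall forces a reflection symmetry on the principal symbols. For $g\geq3$ the Zariski closure of the resulting reflection group contains $\SL_{2^g-1}$, so every symbol occurs. On a deeper wall, the critical orbit of the reduced map is too large to allow equations of minimal order at least two. What remains is excluded by Gauss's formula.

Several ingredients have precedents. Linearization by K\"ahler differentials goes back to Johnson \cite{Joh69} and Ax \cite{Ax71}. Counting poles under a substitution is the classical tool of the one-variable theory cited above. The principle that differential invariants of a dynamical system survive degeneration underlies the work of Casale and Davy \cite{CD20}, although we use none of their results. The deduction of Theorem~\ref{th:B} follows a counting argument of Hilbert and Ostrowski \cite{Ost20}.

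\subsection*{Structure of the paper}
\begin{itemize}
\item In \S~\ref{sc:prelim}, we put the iteration into a normal form and compute its initial forms.
\item In \S~\ref{sc:main}, we study stable spaces of differential operators and prove Theorem~\ref{th:A}.
\item In \S~\ref{sc:app}, we deduce Theorems~\ref{th:B} and~\ref{th:C}.
\end{itemize}

\subsection*{Notation and conventions}
\begin{enumerate}[label=(\roman*)]
\item We put $I:=G\setminus\{0\}$ and $n:=|I|=2^g-1$. For $\alpha\in I$, an \emph{$\alpha$-pair} is a subset $\{\beta,\gamma\}\subset I$ with $\beta+\gamma=\alpha$. The $2^{g-1}-1$ $\alpha$-pairs partition $I\setminus\{\alpha\}$.
\item For variables $x=(x_\alpha)_{\alpha\in I}$, we write $x^2:=(x_\alpha^2)_\alpha$ and $\theta_\alpha:=x_\alpha\,\partial/\partial x_\alpha$. We use multi-index notation $x^m$, $\theta^m$ and $|m|$.
\item The space $W:=\C^I$ has standard basis $(e_\alpha)$ and coordinate functions $(\xi_\alpha)$.
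\item The \emph{logarithmic Jacobian} of a map $\varphi=(\varphi_\alpha)_{\alpha\in I}$ is the matrix $J_\varphi:=(\theta_\beta\varphi_\alpha/\varphi_\alpha)_{\alpha,\beta}$, acting on $W$. The chain rule reads $J_{\varphi\circ\psi}=(J_\varphi\circ\psi)J_\psi$.
\item For non-zero vectors $p,p'$ over a field of functions, $p\parallel p'$ means that they are proportional over that field. All tensor products are over $\C$.
\end{enumerate}

\section{Preliminaries}\label{sc:prelim}

\subsection{A brief review of the Borchardt mean}
We first recall why the limit exists. Let $l_k$ and $l_k'$ be the smallest and the largest entry of $T^k(a)$. Then $l_k$ is non-decreasing, $l_k'$ is non-increasing, and
$$l_{k+1}\geq l_k+2^{-g}\Bigl(\sqrt{l_kl_k'}-l_k\Bigr).$$
So the two sequences have the same limit $\mu_g(a)$. Clearly $\mu_g\circ T=\mu_g$.

Introduce coordinates $(\rho,x)$ by
\begin{equation}\label{eq:coordinates}
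a_v=\rho\,\bigl(1+4X_v\bigr),\qquad X_v:=\sum_{\alpha\in I}(-1)^{\alpha\cdot v}x_\alpha .
\end{equation}
Thus $\rho$ is the average of the $a_v$, and the $x_\alpha$ are affine coordinates on the projective space of the $a_v$, centered at $(1:\dots:1)$. For $\alpha\in I$, put
$$s_\alpha:=\sum_{\alpha\text{-pairs }\{\beta,\gamma\}}x_\beta x_\gamma .$$

\begin{Lem}\label{lm:normal}
For small $x$, the map $T$ is given by $(\rho,x)\mapsto(\rho\,b_0(x)^2,f(x))$ with $f_\alpha=h_\alpha^2$. Here $b_0$ and $h_\alpha$ are convergent power series, algebraic over $\C(x)$, such that
\begin{equation}\label{eq:h}
b_0=1+O(|x|^2),\qquad h_\alpha=x_\alpha-2s_\alpha+O(|x|^3).
\end{equation}
Moreover, $\mu_g(a)=\rho\,\Phi(x)$ for small $x$, where $\Phi$ is a convergent power series satisfying
\begin{equation}\label{eq:functional}
\Phi(0)=1,\qquad \Phi=b_0^2\cdot(\Phi\circ f).
\end{equation}
The function $\mu_g$ is real analytic on $\R_{>0}^G$.
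\end{Lem}

\begin{proof}
Define $b_\alpha(x)$ for $\alpha\in G$ by the finite Fourier expansion
$$\sqrt{1+4X_v}=\sum_{\alpha\in G}(-1)^{\alpha\cdot v}b_\alpha(x).$$
We have $\sqrt{1+4X}=1+2X-2X^2+O(X^3)$ and
$X_v^2=\sum_{\alpha\in I}x_\alpha^2+2\sum_{\alpha\in I}(-1)^{\alpha\cdot v}s_\alpha$.
Hence $b_0=1+O(|x|^2)$, and $b_\alpha=2x_\alpha-4s_\alpha+O(|x|^3)$ for $\alpha\in I$. Orthogonality of characters gives
$$T(a)_v=\rho\sum_{\alpha\in G}(-1)^{\alpha\cdot v}b_\alpha^2 .$$
This is the first assertion, with $h_\alpha:=b_\alpha/(2b_0)$.

Since $f(x)=O(|x|^2)$, the product $\Phi:=\prod_{k\geq0}(b_0\circ f^k)^2$ converges uniformly near $0\in\C^I$, and it satisfies \eqref{eq:functional}. The average of the entries of $T^k(a)$ tends both to $\mu_g(a)$ and to $\rho\Phi(x)$. Finally, for any $a\in\R_{>0}^G$ the $x$-coordinates of $T^k(a)$ tend to $0$. Thus $\mu_g=\mu_g\circ T^k$ is analytic near $a$.
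\end{proof}

Let $L$ be the fraction field of $\C[[x]]$, and let $K$ be the algebraic closure of $\C(x)$ in $L$. The substitution
$$\sigma u:=u\circ f$$
is injective on $\C[[x]]$, because $f=x^2+O(|x|^3)$. It therefore extends to a field endomorphism of $L$. The subfield $K$ is preserved by the $\theta_\alpha$, and also by $\sigma$, since $f_\alpha\in K$. We write $J:=J_f$. Its entries lie in $K$.

\subsection{Monomial valuations and initial forms}
Let $w\in\R_{>0}^I$, and give the monomial $x^m$ the weight $w\cdot m$. For non-zero $u\in\C[[x]]$, let $\nu_w(u)$ be the least weight occurring in $u$, and let $\ini_w(u)\in\C[x]$ be the sum of the terms of that weight. Then $\nu_w$ extends to a valuation on $L$, and $\ini_w$ extends to a homomorphism $L^\times\to\C(x)^\times$.

Let $\calO_w$ be the valuation ring. For $u\in\calO_w$, put $\bar u:=\ini_w(u)$ if $\nu_w(u)=0$, and $\bar u:=0$ otherwise. This \emph{reduction} is a ring homomorphism $\calO_w\to\C(x)$. Since $\theta_\alpha$ multiplies each monomial by a constant, it preserves $\calO_w$ and commutes with reduction. If the entries of $w$ are linearly independent over $\Q$, then reduction takes values in $\C$.

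For a non-zero vector $p\in L^d$, let $\nu_w(p)$ be the least valuation of its entries. The vector $\ini_w(p)\in\C(x)^d$ is obtained by taking the initial forms of the entries of least valuation and replacing the other entries by $0$. For $A\in\GL_d(\calO_w)$ we have
\begin{equation}\label{eq:matrix}
\nu_w(Ap)=\nu_w(p),\qquad \ini_w(Ap)=\bar A\,\ini_w(p).
\end{equation}
If $p\in\C[[x]]^d$, then
\begin{equation}\label{eq:perturb}
\ini_{w'}(p)=\ini_{w'}(\ini_w(p))\quad\text{for all $w'$ sufficiently close to $w$}.
\end{equation}
Indeed, the terms of $p-\ini_w(p)$ have $w$-weight at least $\nu_w(p)+\varepsilon$ for some $\varepsilon>0$, and the ratio of the $w'$-weight of a non-constant monomial to its $w$-weight tends uniformly to $1$ as $w'\to w$.

We only use weights in the cube $[1,2]^I$. For such $w$, put $f^w:=(\ini_w f_\alpha)_{\alpha\in I}$ and $J^w:=J_{f^w}$.

\begin{Lem}\label{lm:initial}
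Let $w\in[1,2]^I$. Then $f^w_\alpha=x_\alpha^2$ if $w_\alpha<2$, and
$$f^w_\alpha=\Bigl(x_\alpha-2\sum_{\substack{\alpha\text{\rm-pairs }\{\beta,\gamma\}\\ w_\beta=w_\gamma=1}}x_\beta x_\gamma\Bigr)^2\quad\text{if }w_\alpha=2.$$
The map $f^w$ is dominant. For all $u\in L^\times$ we have
\begin{equation}\label{eq:doubling}
\nu_w(\sigma u)=2\nu_w(u),\qquad \ini_w(\sigma u)=\ini_w(u)\circ f^w .
\end{equation}
Furthermore, $J\in\GL_n(\calO_w)$ and $\bar J=J^w$.
\end{Lem}

\begin{proof}
A monomial of degree $d$ has weight at least $d$, so the formulas for $f^w$ follow from \eqref{eq:h}. They show that $\nu_w(f_\alpha)=2w_\alpha$. If $I$ is ordered by increasing weight, the Jacobian matrix of $f^w$ is triangular with non-zero diagonal. Hence $f^w$ is dominant.

For non-zero $u\in\C[[x]]$, all terms of $\sigma u$ have weight at least $2\nu_w(u)$. The part of this weight is $\ini_w(u)\circ f^w$, which is non-zero by dominance. This proves \eqref{eq:doubling}. Finally, the entries $\theta_\beta f_\alpha/f_\alpha$ of $J$ lie in $\calO_w$ and reduce to those of $J^w$, and $\det J^w\neq0$.
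\end{proof}

In particular, $f^w(x)=x^2$ and $J^w=2\cdot\mathrm{id}$ on the open cube $(1,2)^I$.

\begin{Lem}\label{lm:squaring}
Let $U$ be a finite-dimensional $\C$-vector space. If a non-zero $\psi\in U\otimes\C(x)$ satisfies $\psi(x^2)\parallel\psi(x)$, then $\psi\in\ell\otimes\C(x)$ for a line $\ell\subset U$.
\end{Lem}

\begin{proof}
The ratio of two non-zero coordinates of $\psi$ is invariant under $x\mapsto x^2$. Write it as $A/B$ with coprime polynomials $A,B$. As squaring is a finite map, $A(x^2)$ and $B(x^2)$ are again coprime. Comparing degrees shows that $A$ and $B$ are constant.
\end{proof}

\subsection{Differential operators}
Let $\calD:=\bigoplus_m L\theta^m$ be the ring of differential operators over $L$, and let $\calD_k$ be the subspace of operators of order at most $k$. The principal symbol is the $L$-linear map
$$\sym_k:\calD_k\to\Sym^kW\otimes L,\qquad \sum_{|m|\leq k}c_m\theta^m\longmapsto\sum_{|m|=k}c_me^m .$$
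Put $\delta_\alpha:=\sum_\beta(J^{-1})_{\beta\alpha}\theta_\beta$. The chain rule gives $\delta_\alpha(\sigma u)=\sigma(\theta_\alpha u)$. The $\delta_\alpha$ commute, since their commutators are vector fields that annihilate every $f_\gamma$.

\begin{Def}
The \emph{pullback} of $P=\sum c_m\theta^m\in\calD$ is $\sigma P:=\sum\sigma(c_m)\delta^m$. A left $L$-subspace $V\subset\calD$ is \emph{stable} if $\sigma V\subset V$.
\end{Def}

For $P\in\calD_k$ and $u\in L$ we have
\begin{equation}\label{eq:symbol}
(\sigma P)(\sigma u)=\sigma(Pu),\qquad \sym_k(\sigma P)=J^{-1}\sigma(\sym_kP).
\end{equation}
Here and below, $\sigma$ acts on vectors entrywise, and matrices act on tensors through the natural representation of $\GL(W)$.

We define $\nu_w(P)$ as the least valuation of the coefficients $c_m$. Let $w\in[1,2]^I$. By Lemma~\ref{lm:initial}, the matrix expressing $(\delta^m)_{|m|\leq k}$ in terms of $(\theta^m)_{|m|\leq k}$ has entries in $\calO_w$. It is block triangular with diagonal blocks $\Sym^j(J^{-1})$, so it is invertible over $\calO_w$. Therefore \eqref{eq:matrix} and \eqref{eq:doubling} give
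\begin{equation}\label{eq:opdoubling}
\nu_w(\sigma P)=2\nu_w(P),\qquad \nu_w(\sym_k\sigma P)=2\nu_w(\sym_kP).
\end{equation}

Coefficientwise reduction is a ring homomorphism $\bigoplus\calO_w\theta^m\to\bigoplus\C(x)\theta^m$. It satisfies
\begin{equation}\label{eq:opreduction}
\overline{\sigma P}=(f^w)^*\bar P,
\end{equation}
where $(f^w)^*$ is the usual pullback of rational differential operators by the generically \'etale map $f^w$. Indeed, Lemma~\ref{lm:initial} gives this for $P\in\calO_w$ and for $P=\theta_\alpha$.

\section{Hypertranscendence of the Borchardt mean}\label{sc:main}
From now on we assume that $g\geq3$.

\subsection{Walls and reflections}
For $\alpha\in I$ and an $\alpha$-pair $\{\beta,\gamma\}$, define a reflection of $W$ by
$$R_{\alpha;\beta,\gamma}(\xi):=\xi+2(\xi_\beta+\xi_\gamma-\xi_\alpha)\,e_\alpha .$$
Let $H\subset\GL(W)$ be the Zariski closure of the group generated by all these reflections.

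\begin{Lem}\label{lm:SL}
The group $H$ contains $\SL(W)$.
\end{Lem}

\begin{proof}
Fix $\alpha\in I$. For a linear form $\lambda$ on $W$ with $\lambda(e_\alpha)=0$, put $\tau_\lambda(\xi):=\xi+\lambda(\xi)e_\alpha$. The set $\Lambda$ of those $\lambda$ with $\tau_\lambda\in H$ is a Zariski closed additive subgroup, and hence a linear subspace. The elementary matrices generate $\SL(W)$, so it suffices to show that $\xi_\beta\in\Lambda$ for every $\beta\neq\alpha$.

For two distinct $\alpha$-pairs we have
$$R_{\alpha;\beta,\gamma}R_{\alpha;\beta',\gamma'}=\tau_\lambda,\qquad\lambda=2(\xi_\beta+\xi_\gamma-\xi_{\beta'}-\xi_{\gamma'}).$$
As there are at least three $\alpha$-pairs, for every $\beta\neq\alpha$ some $\lambda\in\Lambda$ has $\lambda(e_\beta)\neq0$.

Now let $\beta_1,\beta_2,\beta_3\in I\setminus\{\alpha\}$ have sum zero, and put $R:=R_{\beta_1;\beta_2,\beta_3}$. Since $Re_\alpha=e_\alpha$, we have $R\tau_\lambda R^{-1}=\tau_{\lambda\circ R}$. So for each $\lambda\in\Lambda$, the space $\Lambda$ contains
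$$\lambda\circ R-\lambda=2\lambda(e_{\beta_1})(\xi_{\beta_2}+\xi_{\beta_3}-\xi_{\beta_1}).$$
It follows that $\Lambda$ contains $\xi_{\beta_2}+\xi_{\beta_3}-\xi_{\beta_1}$. By symmetry it contains the two forms obtained by permuting the $\beta_i$, whose sum is $2\xi_{\beta_1}$. Every $\beta_1\in I\setminus\{\alpha\}$ belongs to such a triple, since $g\geq3$ allows us to choose $\beta_2$ outside the span of $\alpha$ and $\beta_1$.
\end{proof}

\begin{Rem}
For $g=2$, the three reflections preserve the quadratic form $\sum_\alpha\xi_\alpha^2-2\sum_{\{\alpha,\beta\}}\xi_\alpha\xi_\beta$. They are the moves between adjacent superbases in Conway's description of binary quadratic forms \cite{Con97}. This is the first place where Borchardt's original case differs from ours.
\end{Rem}

The next proposition shows that these reflections constrain every stable space of symbols.

\begin{Prop}\label{pr:symbols}
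Let $k\geq0$, and let $S\subset\Sym^kW\otimes L$ be a non-zero $L$-subspace such that $J^{-1}\sigma(S)\subset S$. Then $S=\Sym^kW\otimes L$.
\end{Prop}

\begin{proof}
Put $d:=\dim_LS$ and $U:=\bigwedge^d\Sym^kW$. Scalar matrices in $\GL(W)$ act on $U$ by scalars. Let $p\in U\otimes\C[[x]]$ be a Pl\"ucker vector of $S$. The hypothesis gives $\sigma p\parallel Jp$. By \eqref{eq:matrix} and Lemma~\ref{lm:initial},
\begin{equation}\label{eq:inp}
\ini_w(p)\circ f^w\parallel J^w\ini_w(p)\qquad\text{for all }w\in[1,2]^I.
\end{equation}

\emph{Step 1: the open cube.} For $w\in(1,2)^I$, the relation \eqref{eq:inp} and Lemma~\ref{lm:squaring} give a line $\ell(w)\subset U$ with $\ini_w(p)\in\ell(w)\otimes\C[x]$. By \eqref{eq:perturb}, $\ell(w)$ is locally constant in $w$. Hence it is a single line $\ell$. The Pl\"ucker relations are homogeneous, so they pass from $p$ to $\ini_w(p)$. Thus $\ell$ is the Pl\"ucker line of a $d$-dimensional subspace $S_0\subset\Sym^kW$.

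\emph{Step 2: a wall.} Fix $R=R_{\alpha;\beta,\gamma}$. We claim that $R\ell=\ell$. Take $w_\alpha=2$, $w_\beta=w_\gamma=1$, and all other entries of $w$ equal to $3/2$. Then $f^w_\alpha=(x_\alpha-2x_\beta x_\gamma)^2$, and $f^w$ squares the other coordinates.

Take new variables $q=(q_\eta)_{\eta\in I}$, and put $r:=q_\beta q_\gamma/q_\alpha$. Let $\pi$ and $\iota$ be the dominant rational maps that fix the coordinates of index $\eta\neq\alpha$ and have
$$\pi_\alpha(q):=q_\alpha(1+r)^2=q_\beta q_\gamma\,(r+2+r^{-1}),\qquad \iota_\alpha(q):=q_\beta^2q_\gamma^2/q_\alpha .$$
The Chebyshev identity $(r+r^{-1})^2=r^2+2+r^{-2}$ gives $f^w(\pi(q))=\pi(q^2)$. The map $\iota$ replaces $r$ by $r^{-1}$, so $\pi\circ\iota=\pi$. Moreover $J_\iota=R$. Taking logarithmic Jacobians, we obtain
\begin{equation}\label{eq:chain}
J^w(\pi(q))\,J_\pi(q)=2J_\pi(q^2),\qquad J_\pi(\iota(q))\,R=J_\pi(q).
\end{equation}

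Consider the non-zero vector
$$\psi(q):=J_\pi(q)^{-1}\cdot(\ini_wp)(\pi(q))\in U\otimes\C(q).$$
By \eqref{eq:inp} and the first identity in \eqref{eq:chain}, we have $\psi(q^2)\parallel\psi(q)$. So $\psi\in\ell'\otimes\C(q)$ for a line $\ell'\subset U$, by Lemma~\ref{lm:squaring}. The second identity gives $\psi\circ\iota=R\psi$, whence $R\ell'=\ell'$.

It remains to identify $\ell'$. Choose $w'\in(1,2)^I$ so close to $w$ that \eqref{eq:perturb} holds, and give $q_\eta$ the weight $w'_\eta$. Then $r$ has weight $w'_\beta+w'_\gamma-w'_\alpha>0$. Hence $\ini_{w'}(\pi_\eta)=q_\eta$ for every $\eta$, and $J_\pi$ reduces to the identity. Therefore
$$\ini_{w'}(\psi)=\ini_{w'}(\ini_wp)(q)=(\ini_{w'}p)(q)\in\ell\otimes\C[q].$$
Thus $\ell'=\ell$, which proves the claim.

\emph{Step 3: conclusion.} The stabilizer of $\ell$ is Zariski closed, so it contains $H$. By Lemma~\ref{lm:SL}, the subspace $S_0$ is invariant under $\SL(W)$. Since $\Sym^kW$ is an irreducible representation of $\SL(W)$, we get $d=\dim\Sym^kW$.
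\end{proof}

\subsection{Critical values on a deeper wall}\label{ss:deep}
Fix $\alpha\in I$, and take $w_\alpha=2$ and $w_\beta=1$ for all $\beta\neq\alpha$. Write
$$z:=(x_\beta)_{\beta\neq\alpha},\qquad t:=x_\alpha,\qquad s(z):=s_\alpha,\qquad y:=t-2s(z).$$
By Lemma~\ref{lm:initial}, $f^w(z,t)=(z^2,y^2)$. All $\alpha$-pairs now contribute to $f^w$.

\begin{Lem}\label{lm:poles}
Let $j\in\Z_{\geq0}$, $\kappa\in\C$ and $c\in\C(z,t)$ satisfy
\begin{equation}\label{eq:poles}
c(z,t)=2y^{j+1}c(z^2,y^2)+\frac{\kappa}{y}.
\end{equation}
Then $c=0$ and $\kappa=0$.
\end{Lem}

\begin{proof}
In this proof, ``general'' means ``in a suitable non-empty Zariski open set''. For general $z$, let $\Sigma(z)\subset\C$ be the set of poles of $c(z,\cdot)$. Its cardinality $e$ is independent of the general point $z$. By \eqref{eq:poles}, for general $z$ and every $t\neq2s(z)$,
\begin{equation}\label{eq:Sigma}
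t\in\Sigma(z)\iff(t-2s(z))^2\in\Sigma(z^2).
\end{equation}

Suppose that $e\geq1$. By \eqref{eq:Sigma}, each non-zero element of $\Sigma(z^2)$ has two preimages in $\Sigma(z)$. As $2e>e$, we must have $0\in\Sigma(z^2)$, and then $2(e-1)\leq e$. So $e\leq2$. Since squaring is dominant, we also see that $0\in\Sigma(z)$ for general $z$.

Let $\epsilon=(\epsilon_\beta)_{\beta\neq\alpha}$ run over all vectors of signs, and write $\epsilon z:=(\epsilon_\beta z_\beta)_\beta$. For general $z$ we have $0\in\Sigma(\epsilon z)$ and $s(\epsilon z)\neq0$ for all $\epsilon$. Applying \eqref{eq:Sigma} to the point $(\epsilon z,0)$ gives
$$4s(\epsilon z)^2\in\Sigma(z^2).$$
The $\alpha$-pairs are disjoint, so the signs of the terms of $s(\epsilon z)$ can be chosen independently. There are at least three terms. Hence $s(\epsilon z)^2$ takes at least four values for general $z$, which contradicts $e\leq2$.

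Thus $e=0$, that is, $c\in\C(z)[t]$. Now \eqref{eq:poles} forces $\kappa=0$. If $c\neq0$, it also gives $\deg_tc=j+1+2\deg_tc$, which is impossible.
\end{proof}

\subsection{Stable spaces of differential operators}
Together, the two kinds of walls give the following statement, in which the coefficients of the operators are arbitrary elements of $L$.

\begin{Thm}\label{th:stable}
Every non-zero stable subspace $V\subset\calD$ contains $1$, or contains $\theta_\alpha$ for all $\alpha\in I$.
\end{Thm}

\begin{proof}
Let $k$ be the least order of a non-zero element of $V$, and put $V_k:=V\cap\calD_k$. This subspace is stable, and $\sym_k$ is injective on it. By \eqref{eq:symbol} and Proposition~\ref{pr:symbols},
\begin{equation}\label{eq:iso}
\sym_k:V_k\to\Sym^kW\otimes L\quad\text{is an isomorphism}.
\end{equation}
If $k=0$, then $1\in V$.

\emph{Step 1: the case $k=1$.} By \eqref{eq:iso}, $V_1$ has a basis $P_\alpha=\theta_\alpha+c_\alpha$ with $c_\alpha\in L$. Comparing symbols gives $\sigma P_\alpha=\sum_\beta(J^{-1})_{\beta\alpha}P_\beta$. So the vector $c=(c_\alpha)$ satisfies $\sigma c={}^tJ^{-1}c$. Suppose that $c\neq0$, and choose $w\in(1,2)^I$ with entries linearly independent over $\Q$. Then $2\nu_w(c)=\nu_w(c)$, so $\nu_w(c)=0$. The reduction $\bar c$ is a non-zero constant vector with $\bar c=\bar c/2$, which is absurd. Hence $c=0$, and $V$ contains every $\theta_\alpha$.

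In the rest of the proof we assume $k\geq2$ and derive a contradiction. We use the weight $w$ and the notation of \S~\ref{ss:deep}.

\emph{Step 2: the symbol controls the valuation.} For non-zero $P\in V_k$, put
$$\Delta(P):=\nu_w(\sym_kP)-\nu_w(P)\geq0.$$
The inverse of \eqref{eq:iso} is given by a fixed matrix over $L$, so $\Delta$ is bounded above. On the other hand, $\Delta(\sigma P)=2\Delta(P)$ by \eqref{eq:opdoubling}. Therefore
\begin{equation}\label{eq:control}
\nu_w(P)=\nu_w(\sym_kP)\qquad\text{for all }P\in V_k.
\end{equation}

\emph{Step 3: reduction.} Let $P\in V_k$ have symbol $e_\alpha^k$. By \eqref{eq:control}, its coefficients lie in $\calO_w$. We have $J^we_\alpha=(2t/y)e_\alpha$ and $\nu_w(2t/y)=0$. So by \eqref{eq:symbol}, the symbol of
$$(2t/y)^k\,\sigma P-P\in V_k$$
reduces to zero. By \eqref{eq:control}, the whole operator reduces to zero. Thus $(f^w)^*\bar P=(y/2t)^k\bar P$ by \eqref{eq:opreduction}. Since $(f^w)^*t=y^2$, the operator $Q:=t^{-k}\bar P$ satisfies
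\begin{equation}\label{eq:Q}
Q=(2y)^k\,(f^w)^*Q .
\end{equation}

\emph{Step 4: the terms of order $k-1$.} Write $\partial:=\partial/\partial t$, and let $\equiv$ denote congruence modulo operators of order at most $k-2$. Then
$$Q\equiv\partial^k+\sum_{|m|\leq k-1}c_m\,\theta^m\partial^{\,k-1-|m|},\qquad c_m\in\C(z,t),$$
where $m$ now involves only the indices $\beta\neq\alpha$. From $f^w(z,t)=(z^2,y^2)$ we compute
$$(f^w)^*\partial=\frac1{2y}\,\partial,\qquad (f^w)^*\theta_\beta=\frac12\theta_\beta+(\theta_\beta s)\,\partial,\qquad
(2y)^k\Bigl(\frac1{2y}\,\partial\Bigr)^k\equiv\partial^k-\binom k2\frac1y\,\partial^{\,k-1}.$$
Hence \eqref{eq:Q} gives
$$\sum_mc_m\theta^m\partial^{\,k-1-|m|}\equiv-\binom k2\frac1y\,\partial^{\,k-1}+\sum_m(2y)^{|m|+1}(c_m\circ f^w)\prod_{\beta\neq\alpha}\Bigl(\frac12\theta_\beta+(\theta_\beta s)\partial\Bigr)^{m_\beta}\partial^{\,k-1-|m|}.$$

Suppose that $c_m\neq0$ for some $m\neq0$, and choose such an $m$ with $j:=|m|$ maximal. The coefficient of $\theta^m\partial^{\,k-1-j}$ gives $c_m=2y^{j+1}(c_m\circ f^w)$, contrary to Lemma~\ref{lm:poles}. So $c_m=0$ for all $m\neq0$. The coefficient of $\partial^{\,k-1}$ now gives
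$$c_0=2y\,(c_0\circ f^w)-\binom k2\frac1y .$$
As $\binom k2\neq0$, this again contradicts Lemma~\ref{lm:poles}.
\end{proof}

\subsection{Proof of hypertranscendence}
The two alternatives in Theorem~\ref{th:stable} will be excluded by the following lemma.

\begin{Lem}\label{lm:Gauss}
For every $\alpha\in I$, we have $\theta_\alpha\Phi/\Phi\notin K$.
\end{Lem}

\begin{proof}
An algebraic power series remains algebraic when one variable is set to zero: divide a defining relation by the highest power of that variable dividing it, and then specialize. So it suffices to show that $\varphi'/\varphi$ is not algebraic, where $\varphi(t)$ is the restriction of $\Phi$ to the axis $x_\alpha=t$, $x_\beta=0$ $(\beta\neq\alpha)$.

On this axis, with $\rho=1$, the entry $a_v$ equals $1+4t$ or $1-4t$ according as $\alpha\cdot v=0$ or $1$. On tuples that depend only on $\alpha\cdot v$, the map $T$ replaces the two values by their arithmetic and geometric means. Gauss's formula \cite{Cox84} therefore gives
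$$\frac1{\varphi(t)}=\frac1{\mu_1(1+4t,1-4t)}={}_2F_1\bigl(\tfrac12,\tfrac12;1;16t^2\bigr).$$
Near $t=1/4$, the right-hand side has the form $A(t)\log(1-4t)+B(t)$, with $A,B$ holomorphic and $A(1/4)\neq0$. Hence
$$\frac{\varphi'(t)}{\varphi(t)}\sim\frac4{(1-4t)\log(1-4t)}\qquad\text{as }t\uparrow\tfrac14 .$$
A non-zero algebraic function is asymptotic to a constant times a power of $1-4t$, by its Puiseux expansion. So $\varphi'/\varphi$ is not algebraic.
\end{proof}

\begin{Thm}\label{th:main}
For $g\geq3$, the functions $\Phi$ and $M_g$ are hypertranscendental.
\end{Thm}

\begin{proof}
Put $F:=\log\Phi\in\C[[x]]$, and consider the field
$$E:=K\bigl(\Phi,\ \theta^mF\ (m\neq0)\bigr)\subset L.$$
For $m\neq0$ we can write $\delta^m=\sum_{m'\neq0}A_{m,m'}\theta^{m'}$ with $A_{m,m'}\in K$. By \eqref{eq:functional}, $\sigma F=F-2\log b_0$. All derivatives of $\log b_0$ of positive order lie in $K$. Hence \eqref{eq:functional} and \eqref{eq:symbol} give
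\begin{equation}\label{eq:sigmaE}
\sigma\Phi=b_0^{-2}\Phi,\qquad \sigma(\theta^mF)\in\sum_{m'\neq0}A_{m,m'}\theta^{m'}F+K\quad(m\neq0).
\end{equation}
In particular $\sigma E\subset E$.

Let $d:E\to\Omega_{E/K}$ be the universal derivation. In characteristic zero, elements of $E$ are algebraically independent over $K$ if and only if their differentials are linearly independent over $E$; see \cite[Theorem~16.14]{Eis95}. Since $K$ is algebraically closed in $L$, it follows that $\ker d=K$. Put
$$\omega_0:=d\Phi/\Phi,\qquad\omega_m:=d(\theta^mF)\quad(m\neq0),$$
and define an $E$-linear map
$$\Psi:\bigoplus_mE\theta^m\to\Omega_{E/K},\qquad\sum c_m\theta^m\longmapsto\sum c_m\omega_m .$$

As $\sigma K\subset K$, the endomorphism $\sigma$ acts on $\Omega_{E/K}$ by $u\,du'\mapsto\sigma(u)\,d(\sigma u')$. By \eqref{eq:sigmaE}, we have $\sigma\omega_0=\omega_0$, and $\sigma\omega_m=\sum_{m'}A_{m,m'}\omega_{m'}$ for $m\neq0$. In other words, $\sigma\omega_m=\Psi(\delta^m)$ for all $m$. Therefore $\Psi(\sigma P)=\sigma\Psi(P)$, and the $L$-span $V\subset\calD$ of $\ker\Psi$ is stable. Since $V$ is obtained from $\ker\Psi$ by extension of scalars, an operator with coefficients in $E$ lies in $V$ only if it lies in $\ker\Psi$.

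Suppose that $\ker\Psi\neq0$. By Theorem~\ref{th:stable}, either $d\Phi=0$, or $d(\theta_\alpha F)=0$ for all $\alpha$. In both cases $\theta_\alpha\Phi/\Phi\in K$, contrary to Lemma~\ref{lm:Gauss}. Thus the $\omega_m$ are linearly independent, and so $\Phi$ and the $\theta^mF$ with $m\neq0$ are algebraically independent over $K$.

For each $k$, the elements $\Phi$ and $\theta^mF$ with $0<|m|\leq k$ generate the same field over $\C(x)$ as the partial derivatives of $\Phi$ of order at most $k$. Both families have $\binom{n+k}n$ members. So the second family is algebraically independent too, and $\Phi$ is hypertranscendental.

Finally, put $a=(1,t)$ in \eqref{eq:coordinates}, where now $t=(t_v)_{v\in I}$. The map $t\mapsto x$ is birational and is biholomorphic near $t=(1,\dots,1)$, where $M_g(t)=\rho(t)\Phi(x(t))$. Hence the partial derivatives of $M_g$ of order at most $k$ again generate the same field over $\C(t)=\C(x)$. Thus $M_g$ is hypertranscendental near this point. By analyticity, the same holds on every connected open subset of $\R_{>0}^I$.
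\end{proof}

\section{Applications to period formulas and superpositions}\label{sc:app}

\subsection{The problem of Matsumoto and Terasoma}
We first make precise what counts as a formula for $\mu_g$.

\begin{Def}
Let $\mathcal U\subset\R_{>0}^G$ be a non-empty connected open set. A \emph{superposition} on $\mathcal U$ is the last member of a finite sequence $u_1,\dots,u_r$ of complex-valued analytic functions on $\mathcal U$ with the following property. Each $u_i$ is either a coordinate $a_v$ or has the form
$$u_i=\varphi_i(u_{j_1},\dots,u_{j_d}),\qquad j_1,\dots,j_d<i,$$
where $\varphi_i$ is holomorphic on a connected open subset of $\C^d$ containing the image of $(u_{j_1},\dots,u_{j_d})$. The number $d$ may depend on $i$. We call the $\varphi_i$ the \emph{constituents} of the superposition.
\end{Def}

\begin{Thm}\label{th:superposition}
Let $g\geq3$. On no such $\mathcal U$ is $\mu_g$ a superposition in which each constituent is differentially algebraic or has at most $2^g-2$ variables.
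\end{Thm}

\begin{proof}
Suppose that it is. Restrict all functions to a connected component $\mathcal U'$ of a non-empty slice $\mathcal U\cap\{a_0=c\}$, with coordinates $t=(a_v)_{v\in I}$. The analytic functions on $\mathcal U'$ form an integral domain. Let $B_k$ be its $\C$-subalgebra generated by $t$ and by all the functions
$$(\partial^m\varphi_i)(u_{j_1},\dots,u_{j_d}),\qquad|m|\leq k.$$
By the chain rule and induction on $i$, the algebra $B_k$ contains every partial derivative of every $u_i$ of order at most $k$.

A constituent with at most $n-1=2^g-2$ variables contributes $O(k^{n-1})$ generators. If $\varphi_i$ is differentially algebraic, then its generators lie in a homomorphic image of the algebra generated by all the $\partial^m\varphi_i$. They therefore contribute a transcendence degree that is bounded independently of $k$. So $B_k$ has transcendence degree $O(k^{n-1})$ over $\C$.

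On the other hand, $\mu_g(c,t)=c\,M_g(t/c)$. By Theorem~\ref{th:main}, $B_k$ contains $\binom{n+k}n$ algebraically independent elements. This is impossible for large $k$.
\end{proof}

By a \emph{period depending algebraically on $a$} we mean a function $\int_\gamma\omega$ obtained as follows. Let $Y\to S$ be a family of complex algebraic varieties, or of pairs, where $\C(S)$ is a finite extension of $\C(a)$. We take a relative algebraic de Rham class $\omega$ and a locally constant family of homology classes $\gamma$, and we regard the integral as a function of $a$ through a local branch of $S$.

\begin{Cor}\label{cr:periods}
Let $g\geq3$. On no non-empty open set is $\mu_g(a)$ algebraic over the field generated by $a$ and finitely many periods depending algebraically on $a$.
\end{Cor}

\begin{proof}
After $S$ is shrunk, the relative de Rham cohomology is a vector bundle with an algebraic connection, the Gauss--Manin connection; see \cite{KO68,Del70}. The partial derivatives of a period therefore span a finite-dimensional vector space over $\C(S)$. So periods are differentially algebraic, and a finite number of them lie in a field of finite transcendence degree over $\C$ that contains $a$ and is closed under differentiation. If $\mu_g$ were algebraic over this field, so would be all its partial derivatives. Then $\mu_g$ would be differentially algebraic, contrary to Theorem~\ref{th:superposition}.
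\end{proof}

\begin{Rem}
Theorem~\ref{th:superposition} also excludes formulas that compose periods with exponentials, logarithms, holonomic functions such as the hypergeometric functions of several variables, or Siegel modular forms of any genus. The last of these are differentially algebraic by \cite{BZ03}.
\end{Rem}

\subsection{Dependence on a single entry}

\begin{Thm}\label{th:one}
Let $g\geq3$. There is a countable union $Z$ of proper analytic subsets of $\R_{>0}^G$ with the following property. For $a\notin Z$ and $v\in G$, the function of $t>0$ obtained from $\mu_g(a)$ by replacing $a_v$ with $t$ is hypertranscendental.
\end{Thm}

\begin{proof}
Translating the indices of $a$ by an element of $G$ does not change $T(a)$. So it suffices to treat one fixed $v\neq0$.

Give $\C(t,Y_0,Y_1,\dots)$ the derivation with $t'=1$ and $Y_j'=Y_{j+1}$. Its field of constants is $\C$. Hence any finite set of distinct monomials in $t,Y_0,Y_1,\dots$ has a non-zero Wronskian, which is a polynomial in these variables. Substitute $t=a_v$ and $Y_j=\partial^j\mu_g/\partial a_v^j$ in it. By Theorem~\ref{th:main}, the resulting analytic function on $\R_{>0}^G$ does not vanish identically on $\{a_0=1\}$.

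Let $Z$ be the union of the zero sets of these countably many functions. For $a\notin Z$, every such Wronskian is non-zero at $t=a_v$. So distinct monomials in $t$ and in the derivatives of the function in question are linearly independent over $\C$, which is the assertion.
\end{proof}

Period formulas do hold on special subvarieties, as the hyperelliptic formulas of \cite{MT10,SvS12} show. Our method does not determine all such subvarieties.

\begin{Ques}
Let $Y\subset\R_{>0}^G$ be a connected smooth piece of a real algebraic cone of dimension at least two, on which $\mu_g$ is differentially algebraic in local algebraic coordinates. Is $T^k(Y)$ contained in the Zariski closure of the theta locus for some $k$?
\end{Ques}

\end{document}
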